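# When are the algebras of a codensity monad topological?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The codensity monads of finite sets and of finite-dimensional vector spaces have as their algebras the compact Hausdorff spaces and the linearly compact vector spaces. Leinster asked for a common generalization, and whether every algebraic theory has such a category of "algebraically compact" topological algebras. We prove a common generalization for arbitrary varieties under a chain condition. We then answer the second question negatively: for abelian groups, no choice of topologies works. For modules over a commutative Noetherian ring R, smaller than every measurable cardinal, the answer is positive exactly when R is a finite product of complete local rings.

## 1. Introduction

### Previous results

Kennison and Gildenhuys [KG] proved that the codensity monad of FinSet ↪ Set is the ultrafilter monad. Its algebras are the compact Hausdorff spaces, by a theorem of Manes. Leinster [L] refined this result and proved a linear analogue: the codensity monad of the finite-dimensional vector spaces is double dualization, and its algebras are the linearly compact vector spaces [L, Theorems 3.5, 7.5, 7.8].

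In [L, §7] he asked for a common generalization. He also asked whether, for every algebraic theory, the codensity monad of

(finitely presentable algebras) ↪ (algebras)

yields a suitably defined category of "algebraically compact" topological algebras.

The results known to me in this direction are the following.

- The case of finite algebras goes back to [KG]. Di Liberti [DL, §3] shows in great generality that the algebras for the codensity monad of finite structures carry compact Hausdorff topologies.
- Devlin [De] identifies codensity algebras with "compact" objects for certain theories containing a group operation.
- Adámek and Sousa [AS] describe the monad for closed monoidal categories with a suitable finitely presentable cogenerator. The category of abelian groups has no such cogenerator.
- Lenke, Wittrock, Milius and Urbat [LWMU] derive most known codensity presentations from a density statement and a duality.

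To my knowledge, the question has remained undecided for abelian groups, and no theory was known for which a topological description is impossible.

### New results

Let 𝒱 be a variety of finitary algebras. Let 𝒦 be an essentially small full subcategory closed under isomorphisms, finite products and subalgebras. Let T be the codensity monad of 𝒦 ↪ 𝒱. A **𝒦-congruence** on A is a congruence θ with A/θ ∈ 𝒦.

A **slice** of F ∈ 𝒦 is a subset that is empty or has the form u(v⁻¹(b)), where u: H → F and v: H → F′ are homomorphisms in 𝒦 and b ∈ F′. Call 𝒦 **Artinian** if every F ∈ 𝒦 satisfies the descending chain condition on slices.

A **𝒦-compact algebra** is an algebra A ∈ 𝒱 with a complete Hausdorff uniformity such that:

- **(U1)** the entourages that are subalgebras of A × A form a base;
- **(U2)** every entourage contains a 𝒦-congruence.

**Theorem A.** *If 𝒦 is Artinian, the category of T-algebras is isomorphic, over 𝒱, to the category of 𝒦-compact algebras and continuous homomorphisms. All such homomorphisms are uniformly continuous.*

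For finite sets, (U1) is vacuous and (U2) is total boundedness, so we obtain compact Hausdorff spaces. For finite-dimensional vector spaces, the nonempty slices are the affine subspaces, and we obtain linearly compact spaces.

I claim no novelty for the special cases of finite algebras or of algebras with a group operation. The point of Theorem A is that it needs neither assumption; see Example 2.

Call a monad on 𝒱 **topologizable** if each of its algebras can be given a topology, making the operations of 𝒱 continuous, so that a homomorphism is a morphism of monad algebras exactly when it is continuous. Equivalently, its category of algebras is equivalent, compatibly with the forgetful functors, to *some* full subcategory of topological 𝒱-algebras. No separation or compactness axiom is imposed, so this allows any definition of "algebraically compact".

A module is **pseudocompact** if it carries a complete Hausdorff linear topology whose open submodules have finite colength.

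**Theorem B.** *Let R be a commutative Noetherian ring, and let T_R be the codensity monad of the inclusion of finitely presentable R-modules into all R-modules. Consider the following conditions.*

*(a) R is a finite product of complete local rings.*

*(b) The category of T_R-algebras is isomorphic, over R-Mod, to the category of pseudocompact R-modules.*

*(c) T_R is topologizable.*

*Then (a) ⇒ (b) ⇒ (c). If |R| is smaller than every measurable cardinal, all three are equivalent.*

The size hypothesis holds whenever |R| ≤ 2^ℵ₀, and it holds for every R if there are no measurable cardinals. The following is therefore a theorem of ZFC.

**Corollary C.** *The codensity monad of the finitely presentable algebras is not topologizable for abelian groups, for commutative monoids, or for nilpotent groups of class at most c, where c ≥ 1. Moreover, the category of T_ℤ-algebras is not even abstractly equivalent to a full subcategory of topological abelian groups containing the discrete group ℤ.*

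The main new assertion is (c) ⇒ (a) in Theorem B. We also compute T_ℤ in Proposition 8.

## 2. Preliminaries

The 𝒦-congruences on A are closed under finite intersections, and every homomorphism from A to an object of 𝒦 has a 𝒦-congruence as its kernel. The limit formula for a codensity monad [L, §2] therefore reduces to

$$TA=\varprojlim_\theta A/\theta ,$$

taken over the 𝒦-congruences. For x ∈ TA or x ∈ A, write x_θ for the image of x in A/θ.

Give TA the limit of the discrete uniformities. Then the unit η: A → TA is the Hausdorff completion of A for the uniformity generated by the 𝒦-congruences. In particular, η has dense image. The maps Tf and the multiplication μ are uniformly continuous, because their composites with limit projections are limit projections. For F ∈ 𝒦, the map η_F is an isomorphism.

We use the following theorem of Bourbaki [B, III, §7.4, Theorem 1].

**Lemma 1.** *Let (C_i) be an inverse system of nonempty sets over a directed set. Suppose each C_i carries a family 𝔖_i of subsets such that:*

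1. *𝔖_i contains C_i and is closed under arbitrary intersections;*
2. *every subfamily of 𝔖_i with the finite intersection property has nonempty intersection;*
3. *each transition map C_j → C_i has its fibres in 𝔖_j and sends members of 𝔖_j to members of 𝔖_i.*

*Then the inverse limit is nonempty.*

## 3. Proof of Theorem A

Singletons and subalgebras are slices, and images of slices under homomorphisms in 𝒦 are slices. Since 𝒦 is closed under pullbacks and finite products, preimages and finite intersections of slices are slices too. By the chain condition, any intersection of slices equals a finite subintersection. Lemma 1 therefore gives:

**(∗)** *In an inverse system in 𝒦, any inverse subsystem of nonempty slices has nonempty limit.*

Let a: TA → A be a T-algebra. Put

$$Q=\{(x,y)\in (TA)^2 : a(x)=a(y)\},$$

and let Q_θ be the image of Q in (A/θ)². Each Q_θ is a reflexive, symmetric subalgebra. Note that (x, ηa(x)) ∈ Q for every x ∈ TA.

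**Step 1. If (x_θ, y_θ) ∈ Q_θ for all θ, then (x,y) ∈ Q.**

Let d₁, d₂: Q → TA be the projections. Consider the pairs (θ,ψ) in which ψ is a 𝒦-congruence on Q contained in the kernel of Q → (A/θ)². These pairs form a directed set, and every 𝒦-congruence on Q contains some such ψ.

The fibre of Q/ψ → (A/θ)² over (x_θ,y_θ) is a nonempty slice. By (∗), there is ξ ∈ TQ with μ(Td₁(ξ)) = x and μ(Td₂(ξ)) = y. Now a∘μ∘Td_i = a∘T(ad_i), and ad₁ = ad₂. Hence a(x) = a(y).

**Step 2. For every θ there is θ′ ⊆ θ such that the relational composite Q_θ′ ∘ Q_θ′ maps into Q_θ.** We then write θ′ ≪ θ.

For ψ ⊆ θ, let D_ψ be the image of Q_ψ ∘ Q_ψ in (A/θ)². These subalgebras form a downward directed family, which has a least member D_θ′. Let (u,v) ∈ D_θ′. For each ψ ⊆ θ, the set

$$\{(x,y,z)\in (A/\psi)^3 : (x,y),(y,z)\in Q_\psi,\ x\mapsto u,\ z\mapsto v\}$$

is a nonempty slice. By (∗) and Step 1, there are x,y,z ∈ TA with (x,y),(y,z) ∈ Q, x_θ = u and z_θ = v. Since Q is transitive, (u,v) ∈ Q_θ.

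**Step 3. The uniformity associated with a.** Put

$$\varepsilon_\theta=\{(s,t)\in A^2 : (s_\theta,t_\theta)\in Q_\theta\}.$$

These are symmetric subalgebras of A². They decrease with θ, and θ ⊆ ε_θ. If θ′ ≪ θ, then ε_θ′ ∘ ε_θ′ ⊆ ε_θ. So they form a base of a uniformity 𝒰_a satisfying (U1) and (U2). It is Hausdorff, by Step 1 and the identity aη = id.

The map a: TA → (A,𝒰_a) is uniformly continuous. Indeed, suppose θ′ ≪ θ and x_θ′ = y_θ′. Since (ηa(x),x) and (y,ηa(y)) lie in Q, we get (a(x),a(y)) ∈ ε_θ.

**Step 4. The uniformity 𝒰_a is complete.**

Let ℱ be a Cauchy filter on A. By the chain condition, there is a least slice C_θ ⊆ A/θ whose preimage in A belongs to ℱ. These slices are nonempty, and by minimality they form an inverse subsystem. Use (∗) to choose x in their limit.

Given θ, choose θ′ ≪ θ and M ∈ ℱ with M × M ⊆ ε_θ′. For s ∈ M, the preimage of the slice {u : (s_θ′,u) ∈ Q_θ′} contains M. This slice therefore contains C_θ′, so (s_θ′,x_θ′) ∈ Q_θ′. Together with (x,ηa(x)) ∈ Q, this gives (s,a(x)) ∈ ε_θ. Thus ℱ converges to a(x).

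**Step 5. Every 𝒦-compact uniformity 𝒰 on A equals 𝒰_a for exactly one a.**

By (U2) and completeness, there is a unique continuous map a: TA → A with aη = id, and it is uniformly continuous. By (U1), the operations of A are continuous, so a is a homomorphism by density. The continuous maps a∘Ta and a∘μ agree on the dense image of η_TA, so they are equal. Thus a is a T-algebra structure. By Step 3, it is the only one that can satisfy 𝒰_a = 𝒰.

To prove 𝒰 ⊆ 𝒰_a, let ε ∈ 𝒰. Choose θ such that x_θ = y_θ implies (a(x),a(y)) ∈ ε. If (s,t) ∈ ε_θ, there is (x,y) ∈ Q with x_θ = s_θ and y_θ = t_θ. Then (s,a(x)) and (a(y),t) lie in ε, and a(x) = a(y). Hence ε_θ ⊆ ε∘ε.

For the reverse inclusion, let L_θ be the least of the images in (A/θ)² of the subalgebra entourages of 𝒰. For ψ ⊆ θ, the map L_ψ → L_θ is surjective, since a single entourage attains both minima. Given (u,v) ∈ L_θ, apply (∗) to the fibres over (u,v). We obtain x,y ∈ TA, lying over u,v, with (x_ψ,y_ψ) ∈ L_ψ for all ψ ⊆ θ.

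Let ε be any subalgebra entourage. For each ψ ⊆ θ there is (s,t) ∈ ε with (s_ψ,t_ψ) = (x_ψ,y_ψ). Taking ψ sufficiently small and using uniform continuity of a, we get (a(x),a(y)) ∈ ε∘ε∘ε. Since 𝒰 is Hausdorff, a(x) = a(y). Thus L_θ ⊆ Q_θ, so ε_θ contains an entourage of 𝒰.

**Step 6. Morphisms.**

Let (A,a) and (B,b) be T-algebras and f: A → B a homomorphism. If f is a T-morphism, then Tf × Tf carries the kernel of a into the kernel of b. Hence f × f carries ε_{f⁻¹θ} into ε_θ for every 𝒦-congruence θ on B, and f is uniformly continuous.

Conversely, suppose f is continuous. The continuous maps f∘a and b∘Tf agree on η(A), so they are equal. ∎

**Example 2.** Let k be an infinite field, and let Σ be the semiring obtained by adjoining a new zero to k. Write e for the old zero. For a Σ-semimodule M, the set eM is a semilattice, and the fibres of m ↦ em are k-vector spaces.

The finitely generated semimodules are those with finitely many fibres, each of finite dimension. They are closed under finite products and subalgebras. In particular, congruences on Σⁿ are finitely generated, so these are exactly the finitely presentable semimodules.

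Their slices are finite unions of affine subspaces of fibres. Such sets are Zariski closed, so they satisfy the descending chain condition. Theorem A thus answers Leinster's question positively for this theory, which is not locally finite and has no group operation.

## 4. Modules

From now on R is commutative Noetherian and T = T_R. Thus TM is the limit of the finitely generated quotients M/N.

### Proof of (a) ⇒ (b) ⇒ (c)

Assume (a), and let J be the Jacobson radical. Every finitely generated module F is the limit of the finite-length modules F/JⁿF. Hence

$$TM\cong\varprojlim_{N,n} M/(N+J^nM),$$

which is the limit of all finite-length quotients of M. So the canonical monad morphism from T to the codensity monad of the class 𝒦 of finite-length modules is an isomorphism.

Nonempty slices of modules are cosets of submodules, so 𝒦 is Artinian. A submodule of M × M containing the diagonal is the congruence modulo a submodule of M. The 𝒦-compact algebras are therefore exactly the pseudocompact modules. Theorem A gives (b), and (b) ⇒ (c) is immediate. ∎

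### Elementary properties of T-algebras

Now drop assumption (a). For ξ ∈ TM and a linear map f: M → F with F finitely generated, write ξ(f) ∈ F for the corresponding component of ξ. On any finite set of such maps, ξ agrees with evaluation at some element of M. It follows that ξ(f) is linear in f, and that T is an additive functor.

Limits of T-algebras are computed on the underlying modules. We also need three simple facts.

**(M1)** Sums and differences of T-morphisms are T-morphisms. If ι is an injective T-morphism and ιf is a T-morphism, then f is one. A linear map f from an algebra (A,a) to a finitely generated module is a T-morphism exactly when f(a(ξ)) = ξ(f) for all ξ ∈ TA.

**(M2)** If η_M is invertible, then (M,η_M⁻¹) is a free T-algebra on M. So every linear map from M to a T-algebra is a T-morphism.

**(M3)** Let m: A′ → A be a T-morphism that is split injective as a linear map, and let c: A → B be its cokernel. Then B has a T-algebra structure making c a T-morphism.

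To see (M3), note that Tc is a cokernel of Tm, by additivity. Since c∘a∘Tm = 0, there is a map b with b∘Tc = c∘a. The algebra axioms for b follow from those for a, because c and TTc are surjective.

## 5. A slender quotient ring

Call a module **linearly compact** if every family of cosets of submodules with the finite intersection property has nonempty intersection. No topology is involved here. We use two classical facts [Z]:

- Linear compactness is preserved by submodules, quotients and extensions.
- A linearly compact commutative Noetherian ring is a finite product of complete local rings.

A commutative ring S is **slender** if every linear map S^ω → S vanishes on all but finitely many unit vectors e_n. The next proof uses the classical idea that failure of slenderness forces completeness; compare [Di].

**Lemma 3.** *If R does not satisfy (a), then R has a quotient S that is a slender domain and whose finitely generated torsion modules are linearly compact.*

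*Proof.* Choose an ideal 𝔭 maximal subject to S = R/𝔭 not being linearly compact. Every proper quotient of S is then linearly compact.

If st = 0 with s,t ≠ 0, then sS is a quotient of S/tS. So S, an extension of S/sS by sS, would be linearly compact. Hence S is a domain. A finitely generated torsion module is a quotient of some (S/sS)ⁿ with s ≠ 0, so it is linearly compact. Fields are linearly compact, so S has a nonzero nonunit t.

Suppose S is not slender. After discarding coordinates, we have a linear map h: S^ω → S with h_n = h(e_n) ≠ 0 for all n ≥ 0. Put

$$c_n=t^nh_0\cdots h_{n-1},\qquad b_n=h_nc_n .$$

Then b_n ≠ 0 and b_{n+1} ∈ b_nS.

Let ℱ be a family of cosets of ideals with the finite intersection property. We claim that there is y ∈ S with

$$y\in D+t^nS\qquad\text{for all }D\in\mathcal F\text{ and }n\ge0. \tag{1}$$

We may assume that ℱ is closed under finite intersections. Choose y_n recursively so that y_n + b_nS meets every member of ℱ and y_{n+1} ∈ y_n + b_nS. For y₀, use the linear compactness of S/b₀S. For y_{n+1}, apply the linear compactness of S/b_{n+1}S to the images of the cosets D ∩ (y_n + b_nS).

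Write y_{n+1} − y_n = b_nr_n, and set y = y₀ + h((c_nr_n)_n). Then

$$y-y_n=h(0,\dots,0,c_nr_n,c_{n+1}r_{n+1},\dots)\in t^nS .$$

Since b_n ∈ tⁿS, this proves (1).

For s ∈ S, apply (1) to the cosets 1 + ts + ⋯ + (ts)ⁿ⁻¹ + tⁿS. The resulting y satisfies y(1 − ts) − 1 ∈ ⋂_n tⁿS. This intersection is zero by Krull's intersection theorem, so 1 − ts is a unit. Thus t lies in the Jacobson radical.

Krull's theorem now gives ⋂_n (I + tⁿS) = I for every ideal I. So for arbitrary ℱ, the element y in (1) lies in every member of ℱ. This makes S linearly compact, a contradiction. ∎

Fix such an S. For an S-module X, write X\* = Hom_S(X,S). Write X^I for a direct power and X^(I) for a direct sum of copies of X. Call a set **small** if its cardinality is below every measurable cardinal.

We use **Łoś's theorem** [EM, Chapter III, §3]: if S is slender and I is small, then the canonical map (X\*)^(I) → (X^I)\* is an isomorphism for every S-module X.

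Every dual X\* is a T-algebra. Indeed, it is cut out of the product algebra S^X by the equations expressing linearity, so it is the kernel of a T-morphism. Its structure map is

$$a(\xi)(x)=\xi(\mathrm{ev}_x). \tag{2}$$

By (2), duals of linear maps are T-morphisms.

For an S-module M, define σ: TM → M\*\* by σ(ξ)(f) = ξ(f).

**Lemma 4.** *If I is small, then η is invertible at the free module S^(I).*

*Proof.* Every map from S^(I) to a finitely generated S-module factors through some Sⁿ, by projectivity. Hence σ is injective. By Łoś's theorem, ση is bijective. So σ and η are both bijective. ∎

**Lemma 5.** *Suppose that ζ ∈ M\*\* agrees, on each finite subset of M\*, with evaluation at some element of M. Then ζ lies in the image of σ.*

*Proof.* For each finitely generated quotient p_N: M → M/N, put

$$C_N=\{u\in M/N : f(u)=\zeta(fp_N)\text{ for all }f\in(M/N)^*\}.$$

The module (M/N)\* is finitely generated, so the hypothesis makes C_N nonempty. Finitely generated torsion-free S-modules embed in free modules. Hence C_N is a coset of the torsion submodule of M/N, which is linearly compact.

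The C_N form an inverse system. Apply Lemma 1, letting 𝔖_N consist of the empty set and the cosets of submodules that are contained in C_N. Any point ξ of the limit satisfies σ(ξ) = ζ. ∎

## 6. A functional that is not a T-morphism

The use of continuous functions on a stationary, co-stationary set comes from the construction of non-reflexive dual groups by Eda and Ohta [EO]; see also [EM]. We prove everything that we need.

Choose E ⊆ ω₁ such that both E and its complement are stationary. We shall use the following consequence.

**(†)** *Given a function β: ω₁ → ω₁, there is an increasing sequence (α_n) with β(α_n) < α_{n+1} whose supremum lies in E. There is also such a sequence whose supremum lies outside E.*

This holds because the countable limit ordinals closed under β form a closed unbounded set.

Give L = E ∪ {ω₁} the subspace topology from the ordinal space ω₁ + 1. Let X be the module of locally constant functions L → S, and put

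$$G=X^*.$$

For α ∈ E, let δ_α ∈ G be evaluation at α. Let δ_∞ be evaluation at ω₁.

For α < ω₁, let χ_α ∈ X be the characteristic function of the clopen set L ∩ (α,ω₁]. Define q_α: G → G by (q_αg)(x) = g(χ_αx). Then q_αδ_∞ = δ_∞, and q_βq_α = q_β for β ≥ α.

**Lemma 6.**

1. *For every g ∈ G there is α with q_αg ∈ Sδ_∞.*
2. *For every f ∈ G\*, the function α ↦ f(δ_α) is constant on a final segment of E.*

*Proof.* (1) Suppose not. For each α, choose x ∈ X with g(χ_αx) ≠ g(χ_α)x(ω₁), and put x_α = χ_α·(x − x(ω₁)). Then g(x_α) ≠ 0. Since x is constant near ω₁, the function x_α is supported in some interval (α,β(α)] with β(α) < ω₁.

Use (†) to choose (α_n) with supremum γ ∉ E. The supports of the x_{α_n} form a locally finite family in L, because γ ∉ L. So

$$(s_n)\longmapsto \sum_n s_nx_{\alpha_n}$$

is a linear map S^ω → X. Its composite with g contradicts slenderness.

(2) Suppose not. For each α, choose β(α) and α′,α″ ∈ E ∩ (α,β(α)] with f(δ_α′) ≠ f(δ_α″). Use (†) to choose (α_n) with supremum γ ∈ E. Every x ∈ X is constant near γ, so x(α_n′) = x(α_n″) for all large n. Therefore

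$$(s_n)\longmapsto\sum_n s_n(\delta_{\alpha_n'}-\delta_{\alpha_n''})$$

defines a linear map S^ω → G, the sum being finite on each x. Its composite with f contradicts slenderness. ∎

By part (1), there is a linear map π: G → S defined by

$$q_\alpha g=\pi(g)\,\delta_\infty\quad\text{for all sufficiently large }\alpha .$$

It satisfies πq_α = π, π(δ_∞) = 1, and π(δ_α) = 0 for α ∈ E.

**Lemma 7.** *The map π is not a T-morphism.*

*Proof.* For f ∈ G\*, let ζ(f) be the eventual value of f(δ_α), which exists by Lemma 6(2). On each finite subset of G\*, the functional ζ agrees with evaluation at some δ_α. By Lemma 5, ζ = σ(ξ) for some ξ ∈ TG.

By (2), a(ξ)(x) is the eventual value of x(α), which is x(ω₁). Thus a(ξ) = δ_∞, and π(a(ξ)) = 1. But ξ(π) = ζ(π) = 0. Now apply (M1). ∎

## 7. Proof of (c) ⇒ (a)

Assume that R is small and does not satisfy (a). Keep S, G and π as above. We construct a large family of T-algebra structures on a single module. We then show that, if T were topologizable, each member would be determined by a subset of one fixed set, and that there are too few such subsets.

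### The index set

Put λ₀ = max(|G|,ℵ₁) and λ_{α+1} = 2^{λ_α}, taking suprema at limit ordinals. Let λ be the supremum of the λ_α for α < ω₁.

Let W be the power set of λ, and W_α the power set of λ_α. For w ∈ W, write w|α = w ∩ λ_α. Then

$$W=\varprojlim_{\alpha<\omega_1}W_\alpha,\qquad |W_\alpha|\le\lambda,\qquad |W|=2^\lambda .$$

Measurable cardinals are strongly inaccessible, so all these sets are small.

The restriction maps induce an isomorphism

$$S^{(W)}\;\cong\;\varprojlim_\alpha S^{(W_\alpha)}. \tag{3}$$

It is injective because finitely many distinct elements of W have distinct restrictions at some level.

For surjectivity, let (v_α) be a compatible family. The sizes of the supports of the v_α form a nondecreasing ω₁-sequence of integers, which is eventually constant. From then on, restriction induces bijections between the supports and preserves coefficients. The finitely many resulting threads are elements of W, and they give a preimage of (v_α).

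### The algebra P

For small I, Łoś's theorem identifies G^(I) with (X^I)\*, and so makes it a T-algebra. Write g·e_i for the element with entry g in position i and zeros elsewhere.

Applying q_β to each entry is the dual of a linear map. So is the map G^(I) → G^(I′), g·e_i ↦ g·e_{r(i)}, induced by a function r: I → I′ between small sets. Both are therefore T-morphisms.

For α ≤ β, let r_{αβ}: G^(W_β) → G^(W_α) be induced by restriction. Define

$$P=\Big\{(z_\alpha)\in\prod_{\alpha<\omega_1}G^{(W_\alpha)} :\ q_\beta z_\alpha=r_{\alpha\beta}z_\beta\ \text{ for all }\alpha\le\beta\Big\}.$$

This is a limit of T-algebras, hence a T-algebra. For each w ∈ W there is a T-morphism

$$j_w:G\to P,\qquad j_w(g)=\big(q_\alpha g\cdot e_{w|\alpha}\big)_\alpha .$$

Since πq_β = π, applying π to all entries of an element of P gives a compatible family in the right-hand side of (3). This defines a linear map ρ: P → S^(W) with

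$$\rho j_w(g)=\pi(g)e_w .$$

Define i: S^(W) → P by i(e_w) = j_w(δ_∞). Then ρi = id. Put C = ker ρ, and define

$$k_w:G\to C,\qquad k_w(g)=j_w\big(g-\pi(g)\delta_\infty\big).$$

Let H = {k_w(g) : w ∈ W, g ∈ G}. For fixed g there is β such that q_α(g − π(g)δ_∞) = 0 for all α ≥ β. So k_w(g) depends only on w|β. Consequently

$$|H|\le |G|\cdot\lambda=\lambda. \tag{4}$$

### Many algebra structures on C ⊕ S

Let φ: W → {0,1} be any function, and extend it to a linear map φ: S^(W) → S. The map

$$S^{(W)}\to P\oplus S,\qquad v\mapsto(i(v),-\varphi(v))$$

is a T-morphism, by Lemma 4 and (M2). It is split injective as a linear map, since ρi = id. Its cokernel is

$$c:P\oplus S\to C\oplus S,\qquad c(p,s)=\big(p-i\rho(p),\ \varphi\rho(p)+s\big).$$

By (M3), C ⊕ S has a T-algebra structure making c a T-morphism. Call this algebra B_φ. Composing c with the inclusion of S and with the maps (j_w,0), we obtain T-morphisms

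$$\iota:S\to B_\varphi,\qquad \iota(s)=(0,s),$$

$$u_w:G\to B_\varphi,\qquad u_w(g)=\big(k_w(g),\ \varphi(w)\pi(g)\big).$$

### The count

Suppose T is topologizable, and fix the topologies. By Lemma 7 and (M1), the map ιπ: G → B_φ is not a T-morphism. It is therefore discontinuous, and being additive it is discontinuous at 0.

Choose a neighbourhood U_φ of 0 in B_φ such that (ιπ)⁻¹(U_φ) is not a neighbourhood of 0 in G. Choose a neighbourhood V_φ of 0 with V_φ − V_φ ⊆ U_φ. Put

$$H_\varphi=\{h\in H : (h,0)\in V_\varphi\}.$$

**Claim.** *For w ∈ W, we have φ(w) = 0 if and only if k_w⁻¹(H_φ) is a neighbourhood of 0 in G.*

If φ(w) = 0, then k_w⁻¹(H_φ) = u_w⁻¹(V_φ). This is a neighbourhood of 0, because u_w is continuous.

If φ(w) = 1, then every g in k_w⁻¹(H_φ) ∩ u_w⁻¹(V_φ) satisfies

$$\iota\pi(g)=u_w(g)-(k_w(g),0)\in V_\varphi-V_\varphi\subseteq U_\varphi .$$

So this intersection is not a neighbourhood of 0. Since u_w⁻¹(V_φ) is a neighbourhood of 0, the set k_w⁻¹(H_φ) is not. This proves the claim.

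The maps k_w and the topology of G do not depend on φ. By the claim, φ ↦ H_φ is therefore injective. With (4), this gives

$$2^{2^\lambda}\le 2^{|H|}\le2^\lambda,$$

contradicting Cantor's theorem. This completes the proof of Theorem B. ∎

## 8. Abelian groups and related theories

### Proof of Corollary C

Theorem B shows that T_ℤ is not topologizable.

Let 𝒱 be the variety of commutative monoids, or of nilpotent groups of class at most c. Abelian groups form a full subcategory of 𝒱, closed under limits, and finitely generated abelian groups are finitely presentable in 𝒱.

The image of an abelian group in a finitely presentable 𝒱-algebra is a finitely generated abelian group. For monoids, this holds because the unit group of a finitely generated commutative monoid is generated by those generators that are units. For nilpotent groups, it holds because subgroups of finitely generated nilpotent groups are finitely generated.

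So the codensity monad on 𝒱 restricts to T_ℤ on abelian groups. A topologization of it would restrict to a topologization of T_ℤ. In the monoid case, negation is a T_ℤ-morphism and so is automatically continuous. This proves the first assertion.

Now suppose Φ is an equivalence from the T_ℤ-algebras to a full subcategory 𝒞 of topological abelian groups containing the discrete group ℤ. Both categories are preadditive and have finite products, so Φ is additive. Choose A with ΦA isomorphic to discrete ℤ.

Since Φℤ ≠ 0, there is a nonzero continuous homomorphism ℤ → Φℤ, and hence a nonzero T-morphism f: A → ℤ. Write f = nf′ with f′ surjective. By (M1), f′ is a T-morphism, and by (M2) it has a section that is a T-morphism. The endomorphism ring of the algebra A is ℤ, which has no nontrivial idempotents. So A ≅ ℤ.

For every T_ℤ-algebra B, the underlying group of ΦB is now naturally isomorphic to

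$$\mathcal C(\mathbb Z,\Phi B)\cong\mathrm{Hom}_T(\mathbb Z,B)\cong B .$$

Transporting the topologies along these isomorphisms would topologize T_ℤ, a contradiction. ∎

### The monad on abelian groups

Although its algebras are not topological, T_ℤ differs from double dualization only by a profinite group. Write tA for the torsion subgroup of A, and A\* = Hom(A,ℤ).

**Proposition 8.** *For every abelian group M there is a natural exact sequence*

$$0\to \mathrm{Hom}\big(t\,\mathrm{Ext}(M,\mathbb Z),\ \mathbb Q/\mathbb Z\big)\to T_{\mathbb Z}M\xrightarrow{\ \sigma\ }M^{**}\to0 .$$

*Proof.* The image of any map M → ℤⁿ is free of finite rank, hence reflexive. So every ζ ∈ M\*\* satisfies the hypothesis of Lemma 5, with R = S = ℤ. Thus σ is surjective.

The kernel of σ is the limit of the finite groups t(M/N), over the finitely generated quotients M/N. For finitely generated F, there is a natural isomorphism tF ≅ Hom(Ext(F,ℤ),ℚ/ℤ). It therefore suffices to show that the canonical map

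$$\varinjlim_N\mathrm{Ext}(M/N,\mathbb Z)\to t\,\mathrm{Ext}(M,\mathbb Z)$$

is bijective.

Both sides are torsion groups. For any A, the n-torsion subgroup of Ext(A,ℤ) is naturally the cokernel of Hom(A,ℤ) → Hom(A,ℤ/n). For finitely generated F, the group Hom(M,F) is the filtered colimit of the groups Hom(M/N,F). By exactness of filtered colimits, the displayed map is bijective on n-torsion for every n ≥ 1. ∎

### What is not settled

I do not know whether the size hypothesis can be removed from (c) ⇒ (a). The arguments also do not decide topologizability for the theory of all groups or of commutative rings.
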